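\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\kk}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\dint}{\mathrm{d}}
\newcommand{\id}{\mathbf{1}}
\newcommand{\LL}{\mathcal{L}^{(\alpha)}_{R,\gamma,\kk}}

\title{\bfseries A short proof of the central limit theorem\\ for the hyperbolic radial spanning tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Take a stationary Poisson process in hyperbolic space, add a root, and join every point to the closest vertex among those nearer to the root. Rosen, Schulte, Th\"ale and Trapp proved a Berry--Esseen bound for sums of powers of the edge lengths of this tree within a ball. We give a short proof of their theorem, with the same rate and the same uniformity in intensity and curvature, valid for all radii. It rests on an explicit formula for the second-order difference operator. Inserting one extra point removes the negative terms from this formula, and the lower variance bound then follows from a configuration of four points.
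\end{abstract}

\section{Introduction and main results}

\subsection{General introduction}

Many random graphs of stochastic geometry are defined through distances alone, so one can ask how they respond to the curvature of the surrounding space. The radial spanning tree is such a graph. Baccelli and Bordenave \cite{BB} proposed it in Euclidean space as a model for communication networks. Gaussian fluctuations of its power-weighted edge length were established by Schulte and Th\"ale \cite{ST}, and for negative powers by Trauthwein \cite{T}. In hyperbolic space, Coupier, Flammant and Tran \cite{CFT} described the infinite paths of the tree, and Rosen, Schulte, Th\"ale and Trapp \cite{RSTT} obtained a quantitative central limit theorem for its edge lengths.

The aim of this note is a simpler proof of the last result. As in \cite{RSTT,ST}, normal approximation comes from the general second-order Poincar\'e inequality of Last, Peccati and Schulte \cite{LPS}. The work lies in supplying its two inputs: estimates for the difference operators and, above all, a lower bound of volume order for the variance. The recent theorem of Trauthwein and Yukich \cite{TY} on localizing scores applies in hyperbolic space, but it yields the desired rate only if such a variance bound is assumed. We read off both inputs from one identity, equation \eqref{eq:D2} below.

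The results are stated in Subsection \ref{sec:results}, and the argument is compared with earlier ones in Subsection \ref{sec:comparison}. Sections \ref{sec:geometry} and \ref{sec:poisson} recall standard facts, Section \ref{sec:edges} contains the identity, and Section \ref{sec:CLT} proves the central limit theorem. Section \ref{sec:limits}, which is not needed for that proof, treats the limits of the normalised expectation and variance.

\subsection{Model and main results}\label{sec:results}

Let $d\ge2$ and let $\HH^d(\kk)$ be the $d$-dimensional hyperbolic space of curvature $-\kk<0$. We write $\rho$ for its metric, $B(x,r)$ for open balls and $V_\kk(r)$ for their volume. Fix an origin $o$ and put $|x|:=\rho(o,x)$. Given a locally finite configuration $\xi$ and any point $x$, define
\begin{equation}\label{eq:ell}
\ell(x,\xi):=\min\big(\{|x|\}\cup\{\rho(x,z): z\in\xi,\ |z|<|x|\}\big).
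\end{equation}
For $x\in\xi$ this is the length of the edge from $x$ to its parent in the radial spanning tree on $\xi\cup\{o\}$. The value $\ell(x,\xi)$ is the same whether or not $x$ belongs to $\xi$, and it cannot increase when points are added to $\xi$.

Let $\eta$ be a Poisson process whose intensity measure $\mu$ is $\gamma>0$ times the hyperbolic volume, and let $\eta_R$ be its restriction to $B(o,R)$. The edge-length functional with exponent $\alpha>0$ is
\[
\LL:=\sum_{x\in\eta_R}\ell(x,\eta)^\alpha .
\]
The Wasserstein distance $d_W(X,Y)$ is the supremum of $|\E h(X)-\E h(Y)|$ over $1$-Lipschitz functions $h$. The Kolmogorov distance $d_K(X,Y)$ is the same supremum over indicators of half-lines $(-\infty,t]$. Throughout, $N$ is standard Gaussian.

Part (b) of the following theorem is \cite[Theorem 1.4]{RSTT}, where it is stated for $R\geq r_0$.

\begin{theorem}[Variance bounds and central limit theorem]\label{thm:CLT}
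Let $\alpha,c_0>0$. There are constants $c,C>0$, depending only on $d$, $\alpha$ and $c_0$, such that the following holds whenever $\kk^{-d/2}\gamma\ge c_0$.
\begin{itemize}
\item[(a)] For $R\ge4(c_0/\gamma)^{1/d}$,
\[
c\,\gamma^{1-2\alpha/d}\,V_\kk(R)\le\Var[\LL]\le C\,\gamma^{1-2\alpha/d}\,V_\kk(R).
\]
\item[(b)] For all $R>0$ and $\diamondsuit\in\{W,K\}$,
\[
d_\diamondsuit\Bigg(\frac{\LL-\E[\LL]}{\sqrt{\Var[\LL]}},N\Bigg)\le\frac{C}{\sqrt{\gamma V_\kk(R)}}.
\]
\end{itemize}
\end{theorem}

For completeness we also recover the companion result \cite[Theorem 1.2]{RSTT}. The findings of that paper on the degree of the origin are a separate matter and are not discussed here. Let $\kappa_j$ be the volume of the Euclidean unit ball of dimension $j$.

\begin{theorem}[Expectation and variance asymptotics]\label{thm:limits}
For all $\alpha,\gamma,\kk>0$,
\[
\lim_{R\to\infty}\frac{\E[\LL]}{V_\kk(R)}=\gamma\int_0^\infty e^{-\gamma\kk^{-d/2}G(\sqrt{\kk}\,s^{1/\alpha})}\,\dint s,
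\]
where $G(r):=\kappa_{d-1}\int_0^r[2e^{-t}(\cosh r-\cosh t)]^{(d-1)/2}\,\dint t$. Moreover, $\Var[\LL]/V_\kk(R)$ converges as $R\to\infty$. If $\kk^{-d/2}\gamma\ge c_0$, its limit lies between $c\gamma^{1-2\alpha/d}$ and $C\gamma^{1-2\alpha/d}$, with the constants of Theorem \ref{thm:CLT}.
\end{theorem}

\subsection{Comparison with earlier proofs}\label{sec:comparison}

A new point brings its own edge and shortens the edges of others, and a lower variance bound has to rule out that these effects cancel. In \cite{RSTT} the new point is surrounded by an annulus filled so densely with Poisson points that no edge is shortened. That this shield works uniformly in the parameters is shown by a compactness argument and a Euclidean approximation of small balls \cite[Lemmas 8.4 and 8.6]{RSTT}. The outcome is then combined with upper bounds for the second-order difference operator through the reverse Poincar\'e inequality of Schulte and Trapp \cite{STr}.

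None of these steps is needed below. For the second difference at two points $u$ and $v$, the contributions of all other vertices are non-negative, and only one term can be negative: the outer of the two points may attach itself to the inner one. So just one vertex has to be shielded, and one extra point does this. The geometry reduces to the law of cosines. For the upper estimates, a single weighted sum dominates both difference operators and also gives the spatial decay. This replaces \cite[Lemmas 8.1--8.3]{RSTT}.

Several ingredients are borrowed. Bounding a variance from below through the Fock space representation and the mean effect of finitely many inserted points is an idea of \cite[Section 5]{LPS}, which was applied to the Euclidean directed spanning forest in \cite{ST}. Our contribution is the sign argument and the configuration that make it work directly for the radial tree, uniformly in the curvature. The rescaling, the tail estimate in Lemma \ref{lem:tail} and the outline of Section \ref{sec:limits} follow \cite{RSTT,ST}. All of them are proved here, and no result on the radial spanning tree is quoted.

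\section{Background material about hyperbolic geometry}\label{sec:geometry}

\subsection{Rescaling}\label{sec:scaling}

Multiplying all distances by $\lambda>0$ turns the parameters $(R,\gamma,\kk)$ into $(\lambda R,\lambda^{-d}\gamma,\lambda^{-2}\kk)$ and multiplies the edge-length functional by $\lambda^\alpha$. It leaves $\gamma V_\kk(R)$, $\kk^{-d/2}\gamma$ and $\gamma^{\alpha/d}\LL$ unchanged. Taking $\lambda=(\gamma/c_0)^{1/d}$, we may therefore assume from now on that
\begin{equation}\label{eq:normalisation}
\gamma=c_0\qquad\text{and}\qquad k:=\sqrt{\kk}\in(0,1].
\end{equation}
The condition in Theorem \ref{thm:CLT} (a) becomes $R\ge4$. The letters $c,C$ denote positive constants that depend only on $d,\alpha,c_0$ and may change from line to line.

\subsection{Distances and volumes}

We use two standard formulas, see for instance \cite{Rat}. The first is the law of cosines: if two sides of a triangle have lengths $r,s$ and enclose the angle $\theta$, the length $t$ of the third side satisfies
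\begin{equation}\label{eq:cosines}
\cosh(kt)=\cosh(kr)\cosh(ks)-\sinh(kr)\sinh(ks)\cos\theta.
\end{equation}
The second is integration in polar coordinates, by which
\[
m(r):=\mu(B(x,r))=\gamma V_\kk(r)=\int_0^r\sigma(s)\,\dint s,\qquad \sigma(s):=\gamma d\kappa_d\Big(\frac{\sinh(ks)}{k}\Big)^{d-1}.
\]
Since $s\le\sinh(ks)/k\le\sinh s\le e^s$, we have, for all $x$ and $r$,
\begin{equation}\label{eq:volume}
\int e^{-d\rho(x,y)}\,\mu(\dint y)\le C\qquad\text{and}\qquad c\,r^d\le m(r)\le Ce^{dr}.
\end{equation}
The function $\sigma$ is increasing, and $(\log\sigma)'(s)=(d-1)k\coth(ks)\le(d-1)(k+1/s)\le2d$ for $s\ge1$. Hence, for $R\ge4$,
\begin{equation}\label{eq:annulus}
m(R)\le4\int_3^R\sigma(s)\,\dint s\le4e^{4d}\int_1^{R-2}\sigma(s)\,\dint s=4e^{4d}\,\mu(\{v:1\le|v|\le R-2\}).
\end{equation}

\section{Background material on Poisson processes}\label{sec:poisson}

In this section $\eta$ is a Poisson process with $\sigma$-finite intensity measure $\mu$ on a general space $\XX$, and configurations are regarded as counting measures. For measurable $h\ge0$, the Mecke equation \cite[Theorem 4.4]{LP} reads
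\begin{equation}\label{eq:Mecke}
\E\sum_{(x_1,\dots,x_j)\in\eta^j_{\neq}}h(x_1,\dots,x_j,\eta)=\int\E\, h(x_1,\dots,x_j,\eta+\delta_{x_1}+\dots+\delta_{x_j})\,\dint\mu^j,
\end{equation}
the sum being over tuples of distinct points. The difference operators are $D_xF(\xi):=F(\xi+\delta_x)-F(\xi)$ and $D^n_{x_1,\dots,x_n}:=D_{x_1}\cdots D_{x_n}$. We omit the argument $\xi$ when it is the Poisson process. For square-integrable $F$ put $f_n(x_1,\dots,x_n):=\E[D^n_{x_1,\dots,x_n}F]$. The Fock space representation and the Poincar\'e inequality \cite[Theorems 18.6 and 18.7]{LP} state that
\begin{equation}\label{eq:Fock}
\sum_{n=1}^\infty\frac1{n!}\int f_n^2\,\dint\mu^n=\Var[F]\le\int\E[(D_xF)^2]\,\mu(\dint x).
\end{equation}

The next result is \cite[Theorems 1.1 and 1.2]{LPS}, with H\"older's inequality applied to the first three error terms there. We write $\|X\|_4:=(\E X^4)^{1/4}$.

\begin{theorem}[Second-order Poincar\'e inequality]\label{thm:LPS}
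Let $H=H(\eta)$ have mean $0$ and variance $1$. Put $a(x):=\|D_xH\|_4$ and $b(x,y):=\|D^2_{x,y}H\|_4$, and assume that $\int a^2\,\dint\mu<\infty$. Then, for $\diamondsuit\in\{W,K\}$,
\begin{align*}
d_\diamondsuit(H,N)\le{}&4\Big(\int a(x)a(y)b(x,z)b(y,z)\,\dint\mu^3\Big)^{1/2}+\Big(\int b(x,z)^2b(y,z)^2\,\dint\mu^3\Big)^{1/2}\\
&+\Big(\int a^4\,\dint\mu\Big)^{1/2}+\Big(\int\big(6a(x)^2b(x,y)^2+3b(x,y)^4\big)\,\dint\mu^2\Big)^{1/2}\\
&+\Big(1+\frac{\|H\|_4}{2}\Big)\int a^3\,\dint\mu.
\end{align*}
\end{theorem}

\section{Edge lengths and difference operators}\label{sec:edges}

We return to hyperbolic space and first record that long edges are rare.

\begin{lemma}\label{lem:tail}
For all $x$ and $t>0$ we have $\PP(\ell(x,\eta)>t)\le e^{-ct^d}$. Consequently, for each $p>0$, $\E[e^{p\ell(x,\eta)}]$ is bounded by a constant depending only on $p$, $d$ and $c_0$.
\end{lemma}

\begin{proof}
The probability vanishes for $t\ge|x|$. For $t<|x|$ let $z$ be the point of the segment $[o,x]$ at distance $t/2$ from $x$. Then $B(z,t/2)\subset B(x,t)\cap B(o,|x|)$, so $\ell(x,\eta)>t$ forces $\eta$ to avoid $B(z,t/2)$. This has probability $e^{-m(t/2)}\le e^{-ct^d}$. The second claim follows because $d\ge2$.
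\end{proof}

For finite configurations $\xi$ in $B(o,R)$ put $F(\xi):=\sum_{x\in\xi}\ell(x,\xi)^\alpha$. Points outside $B(o,R)$ do not affect the edges of points inside, so $\LL=F(\eta_R)$. Since $F(\eta_R)\le R^\alpha\eta(B(o,R))$, all its moments are finite.

By \eqref{eq:ell}, inserting a point $u$ lowers $\ell(x,\xi)^\alpha$ by the amount
\begin{equation}\label{eq:gain}
g_x(u,\xi):=\id\{|u|<|x|\}\,\big(\ell(x,\xi)^\alpha-\rho(x,u)^\alpha\big)_+ .
\end{equation}

\begin{lemma}\label{lem:formula}
For all $u,v\in B(o,R)$,
\begin{align}
D_uF(\xi)&=\ell(u,\xi)^\alpha-\sum_{x\in\xi}g_x(u,\xi),\label{eq:D1}\\
D^2_{u,v}F(\xi)&=\sum_{x\in\xi}\min\{g_x(u,\xi),g_x(v,\xi)\}-g_u(v,\xi)-g_v(u,\xi).\label{eq:D2}
\end{align}
\end{lemma}

\begin{proof}
The first formula is immediate. If both $u$ and $v$ are inserted, each $x\in\xi$ realises the larger of its two possible savings. Thus
\[
F(\xi+\delta_u+\delta_v)-F(\xi)=\ell(u,\xi)^\alpha-g_u(v,\xi)+\ell(v,\xi)^\alpha-g_v(u,\xi)-\sum_{x\in\xi}\max\{g_x(u,\xi),g_x(v,\xi)\}.
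\]
Subtract $D_uF(\xi)+D_vF(\xi)$ and use $s+t-\max\{s,t\}=\min\{s,t\}$.
\end{proof}

\section{Central limit theorem and variance bounds: proof of Theorem \ref{thm:CLT}}\label{sec:CLT}

We apply Section \ref{sec:poisson} to $F$ and the process $\eta_R$ on $\XX=B(o,R)$, a space of total mass $M:=m(R)=\gamma V_\kk(R)$. Two consequences of Lemma \ref{lem:formula} are required. We state them now and prove them after the theorem.

\begin{lemma}\label{lem:upper}
For all $R>0$ and $u,v\in\XX$,
\[
\|D_uF\|_4\le C\qquad\text{and}\qquad\|D^2_{u,v}F\|_4\le Ce^{-d\rho(u,v)}.
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
Let $\eps:=1/256$. For every $v$ with $1\le|v|\le R-2$ there are balls $A_1,A_2\subset\XX$ of radius $\eps$ such that
\[
\E[D^2_{u,v}F(\eta_R+\delta_w)]\ge c\qquad\text{for all }u\in A_1,\ w\in A_2.
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:CLT} (a)]
We have to show that $cM\le\Var[F]\le CM$ for $R\ge4$. The upper bound follows from \eqref{eq:Fock} and Lemma \ref{lem:upper}.

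For the lower bound, fix $v$ with $1\le|v|\le R-2$. By the definition of $D^3$, the expectation in Lemma \ref{lem:lower} equals $f_2(u,v)+f_3(u,v,w)$. Hence $f_2(u,v)^2+f_3(u,v,w)^2\ge c$ for $(u,w)\in A_1\times A_2$. Integrating over this set and using $c\le m(\eps)\le C$ gives
\[
\int_\XX f_2(u,v)^2\,\mu(\dint u)+\int_{\XX^2}f_3(u,v,w)^2\,\mu^2(\dint(u,w))\ge c.
\]
Now integrate over $v$. By \eqref{eq:Fock} and \eqref{eq:annulus},
\[
6\Var[F]\ge\int_{\XX^2}f_2^2\,\dint\mu^2+\int_{\XX^3}f_3^2\,\dint\mu^3\ge c\,\mu(\{v:1\le|v|\le R-2\})\ge cM.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CLT} (b)]
Both $F=0$ and $F>0$ have positive probability, so $H:=(F-\E F)/\sqrt{\Var[F]}$ is well defined. If $R<4$, then $M\le C$, and the claim holds because $d_\diamondsuit(H,N)\le2$.

Let $R\ge4$, so that $M\ge c$. In the notation of Theorem \ref{thm:LPS}, part (a) and Lemma \ref{lem:upper} give
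\[
a(x)\le CM^{-1/2}\qquad\text{and}\qquad b(x,y)\le CM^{-1/2}e^{-d\rho(x,y)}.
\]
Each of the four integrals under a square root is therefore at most $C/M$: its integrand carries the factor $M^{-2}$, one variable contributes the mass $M$, and every other variable contributes a constant by \eqref{eq:volume}. Also $\int a^3\,\dint\mu\le CM^{-1/2}$.

It remains to bound $\|H\|_4$, which is finite. As in \cite[Section 4]{LPS}, apply the Poincar\'e inequality to $H^2$, using $D_x(H^2)=2HD_xH+(D_xH)^2$:
\[
\|H\|_4^4=1+\Var[H^2]\le1+8\|H\|_4^2\int a^2\,\dint\mu+2\int a^4\,\dint\mu\le C+C\|H\|_4^2.
\]
So $\|H\|_4\le C$, and Theorem \ref{thm:LPS} yields $d_\diamondsuit(H,N)\le CM^{-1/2}$.
\end{proof}

We now supply the two postponed proofs.

\begin{proof}[Proof of Lemma \ref{lem:upper}]
Suppress the argument $\eta_R$ in $\ell$ and $g$, and put
\[
Z_x:=e^{(\alpha+3d)\ell(x)},\qquad S_u:=\sum_{x\in\eta_R}Z_x\,e^{-d\rho(x,u)}.
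\]
We have $g_x(u)\le\ell(x)^\alpha\le e^{\alpha\ell(x)}$, and $g_x(u)>0$ requires $\rho(x,u)<\ell(x)$. If $g_x(v)>0$ as well, then $\rho(u,v)<2\ell(x)$. Therefore
\[
g_x(u)\le Z_xe^{-d\rho(x,u)}\qquad\text{and}\qquad\min\{g_x(u),g_x(v)\}\le Z_xe^{-d\rho(x,u)}e^{-d\rho(u,v)},
\]
and Lemma \ref{lem:formula} gives
\[
|D_uF|\le Z_u+S_u,\qquad|D^2_{u,v}F|\le(Z_u+Z_v+S_u)\,e^{-d\rho(u,v)}.
\]
By Lemma \ref{lem:tail}, $\sup_x\|Z_x\|_4\le C$. To bound $\|S_u\|_4$, expand $S_u^4$ and group the terms according to which of the four points coincide. This produces $15$ sums over tuples $(x_1,\dots,x_j)$ of $j\le4$ distinct points. Their terms are at most $\prod_{i=1}^jZ_{x_i}^{n_i}e^{-d\rho(x_i,u)}$, where $n_1+\dots+n_j=4$. Adding points does not increase any $Z_x$. So, by \eqref{eq:Mecke}, H\"older's inequality and \eqref{eq:volume}, each sum has expectation at most
\[
\sup_x\E[Z_x^4]\,\Big(\int e^{-d\rho(x,u)}\,\mu(\dint x)\Big)^j\le C.\qedhere
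\]
\end{proof}

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=2.6]
\draw[gray,->] (1.3,0)--(-1.5,0) node[left,black]{to $o$};
\coordinate (v) at (0,0);
\coordinate (y) at (1,0);
\coordinate (w) at (-0.99,0);
\coordinate (u) at (-0.875,0.484);
\draw[very thick] (v)--(w);
\draw[thick,dashed] (y)--(v);
\draw[thick,dashed] (y)--(u);
\fill (v) circle (0.02) node[below]{$v$};
\fill (y) circle (0.02) node[below]{$y$};
\fill (w) circle (0.02) node[below]{$w$};
\fill (u) circle (0.02) node[above]{$u$};
\end{tikzpicture}
\caption{The point $v$ prefers $w$ to $u$, whereas $y$ prefers each of $u$ and $v$ to $w$.}\label{fig:four}
\end{figure}

\begin{proof}[Proof of Lemma \ref{lem:lower}]
We construct the configuration of Figure \ref{fig:four}. Parametrise the geodesic ray $\tau$ from $o$ through $v$ so that $|\tau(s)|=|v|+s$ for $s\ge-|v|$. Since $d\ge2$, there is a point $u_0$ with
\[
\rho(u_0,v)=1\qquad\text{and}\qquad\rho(u_0,\tau(-1))=1/2.
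\]
Let $t:=\rho(u_0,\tau(1))\le2$. The segment $[v,u_0]$ forms supplementary angles with $[v,\tau(-1)]$ and $[v,\tau(1)]$. Adding the two corresponding instances of \eqref{eq:cosines} gives $\cosh(k/2)+\cosh(kt)=2\cosh^2k=\cosh(2k)+1$. As $\sinh(2k)\le4k$ for $k\le1$, it follows that
\[
k^2/8\le\cosh(k/2)-1=\cosh(2k)-\cosh(kt)\le(2-t)\,k\sinh(2k)\le4k^2(2-t).
\]
Thus $t\le2-1/32=2-8\eps$. Define
\[
A_1:=B(u_0,\eps),\qquad A_2:=B(\tau(-1+2\eps),\eps),\qquad A_3:=B(\tau(1),\eps).
\]
Note that $|u_0|\le|v|-1/2$. For all $u\in A_1$, $w\in A_2$ and $y\in A_3$, the triangle inequality gives
\begin{gather}
\max\{|u|,|w|\}<|v|<|y|<R,\label{eq:order}\\
\rho(v,w)<1-\eps<\rho(v,u),\label{eq:shield}\\
\max\{\rho(y,u),\rho(y,v)\}<2-6\eps,\qquad\min\{\rho(y,w),|y|\}>2-4\eps.\label{eq:gap}
\end{gather}

Apply \eqref{eq:D2} with $\xi=\eta_R+\delta_w$. We have $g_u(v,\xi)=0$ because $|v|>|u|$. We also have $g_v(u,\xi)=0$, because $\ell(v,\xi)\le\rho(v,w)<\rho(v,u)$ by \eqref{eq:order} and \eqref{eq:shield}. Hence $D^2_{u,v}F(\xi)$ is a sum of non-negative terms.

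Suppose that $y\in\eta\cap A_3$ and that $B(y,2)$ contains no other point of $\eta$. Then $\ell(y,\xi)>2-4\eps$ by \eqref{eq:gap}. So, by \eqref{eq:gain}, \eqref{eq:order} and \eqref{eq:gap}, the term of $y$ is at least $\beta:=(2-4\eps)^\alpha-(2-6\eps)^\alpha>0$. By \eqref{eq:Mecke} the expected number of such points $y$ is $m(\eps)e^{-m(2)}$. With \eqref{eq:volume} we conclude that
\[
\E[D^2_{u,v}F(\eta_R+\delta_w)]\ge\beta\,m(\eps)\,e^{-m(2)}\ge c.\qedhere
\]
\end{proof}

\section{Expectation and variance asymptotics: proof of Theorem \ref{thm:limits}}\label{sec:limits}

\begin{proof}[Proof of Theorem \ref{thm:limits}]
The bounds on the variance limit follow from Theorem \ref{thm:CLT} (a) once the limit is known to exist. For the remaining claims $\gamma$ and $\kk$ are fixed, so we may take $c_0=\kk^{-d/2}\gamma$. The rescaling of Subsection \ref{sec:scaling}, with a linear substitution in the $s$-integral, then reduces them to $\kk=1$.

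Write $\ell_x:=\ell(x,\eta)$. By \eqref{eq:Mecke} and symmetry,
\begin{equation}\label{eq:moments}
\begin{split}
\E[F]&=\int_{B(o,R)}\E[\ell_x^\alpha]\,\mu(\dint x),\\
\Var[F]&=\int_{B(o,R)}\Big(\E[\ell_x^{2\alpha}]+2\int\id\{|y|<|x|\}\,q(x,y)\,\mu(\dint y)\Big)\mu(\dint x),
\end{split}
\end{equation}
where $q(x,y):=\E[\min\{\ell_x,\rho(x,y)\}^\alpha\,\ell_y^\alpha]-\E[\ell_x^\alpha]\,\E[\ell_y^\alpha]$.

Let $r:=\rho(x,y)/2$. The variables $\min\{\ell_x,r\}$ and $\min\{\ell_y,r\}$ depend on $\eta$ in disjoint balls and are therefore independent. Substituting them for $\ell_x$ and $\ell_y$ turns $q(x,y)$ into zero, and it changes nothing outside the event $\{\max\{\ell_x,\ell_y\}>r\}$. The Cauchy--Schwarz inequality and Lemma \ref{lem:tail} thus give
\begin{equation}\label{eq:q}
|q(x,y)|\le C\,\PP(\max\{\ell_x,\ell_y\}>r)^{1/2}\le Ce^{-d\rho(x,y)}.
\end{equation}
So both outer integrands in \eqref{eq:moments} are bounded, and by isometry invariance they depend only on $|x|$. Since $m(R)\to\infty$, it suffices to show that they converge as $|x|\to\infty$ and to identify the first limit.

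We use the upper half-space model, with points $z=(z',z_d)\in\mathbb{R}^{d-1}\times(0,\infty)$, volume element $z_d^{-d}\,\dint z$, and
\[
\cosh\rho(y,z)=\frac{\|y'-z'\|^2+y_d^2+z_d^2}{2y_dz_d},
\]
where $\|\cdot\|$ is the Euclidean norm. By invariance we may fix $x=(0,1)$ and move the origin instead, taking $o=(0,e^h)$ with $h\to\infty$. Then $2e^{-h}\cosh|z|\to1/z_d$ for each $z$, so $\id\{|z|<|y|\}\to\id\{z_d>y_d\}$ whenever $z_d\ne y_d$. As $\eta$ is locally finite, for each $y$ we obtain
\[
\ell_y\longrightarrow\ell_y^\infty:=\min\{\rho(y,z):z\in\eta,\ z_d>y_d\}\qquad\text{almost surely}.
\]
Lemma \ref{lem:tail} provides uniform integrability, so $\E[\ell_x^\alpha]$, $\E[\ell_x^{2\alpha}]$ and $q(x,y)$ converge. By \eqref{eq:q}, \eqref{eq:volume} and dominated convergence, so does the integral over $y$ in \eqref{eq:moments}. This proves that both limits exist.

Finally, $(z',e^t)$ lies in $B(x,r)$ exactly when $\|z'\|^2<2e^t(\cosh r-\cosh t)$, and the volume element in these coordinates is $e^{-(d-1)t}\,\dint z'\,\dint t$. Hence $B(x,r)\cap\{z_d>1\}$ has volume $G(r)$, and
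\[
\lim_{R\to\infty}\frac{\E[F]}{m(R)}=\E[(\ell_x^\infty)^\alpha]=\int_0^\infty e^{-\gamma G(s^{1/\alpha})}\,\dint s.\qedhere
\]
\end{proof}

\end{document}
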